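\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\MCG}{\mathrm{MCG}}
\begin{document}

\title{A short proof of fixed price 1 for Artin groups and their relatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Kar and Nikolov that connected Artin groups, $\Aut(F_n)$ for $n\geq 2$, $\Out(F_n)$ for $n\geq 3$ and mapping class groups of genus at least 2 have fixed price 1 and zero rank gradient. One list of six automorphisms handles all the groups $\Aut(F_n)$ and $\Out(F_n)$ at once. Beyond textbook facts, we use only the generating sets of Nielsen and Lickorish.
\end{abstract}

\noindent MSC classification numbers: 20F69 (primary); 20F28, 20F36, 37A20 (secondary)

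\section{Introduction}

Write $d(G)$ for the least number of generators of a finitely generated group $G$. A \emph{normal chain} in $G$ is a descending sequence $(H_i)$ of normal subgroups of finite index. Its \emph{rank gradient}, introduced by Lackenby \cite{Lack}, is
\[ RG(G,(H_i))=\lim_{i\to\infty} r(G,H_i), \qquad \text{where}\quad r(G,H)=\frac{d(H)-1}{[G:H]}. \]
The analogous invariant of a probability measure preserving action is its \emph{cost} \cite{Lev,Ga}, and Ab\'ert and Nikolov \cite{AN} showed how to compute rank gradient from cost. A group has \emph{fixed price 1} if all its essentially free actions of this kind have cost 1. A recent preprint \cite{OA} announces that in general the cost can depend on the action.

The purpose of this note is to simplify the proof of the following result.

\begin{theorem}[Kar and Nikolov \cite{KN}]\label{main}
Suppose that $G$ is
\begin{itemize}
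\item the Artin group of a finite connected graph, or
\item $\Aut(F_n)$ with $n\geq 2$, or
\item $\Out(F_n)$ with $n\geq 3$, or
\item the mapping class group $\MCG(S_g)$ of a closed orientable surface of genus $g\geq 2$.
\end{itemize}
Then $G$ has fixed price 1, and $RG(G,(H_i))=0$ for every normal chain with trivial intersection. For Artin groups the rank gradient also vanishes when $\bigcap_i H_i$ is the intersection of all subgroups of finite index.
\end{theorem}

The proof in \cite{KN} assembles these groups from subgroups of fixed price 1, using Gaboriau's results on centres, amalgams and subgroups with infinite intersection. It also uses van der Lek's theorem on parabolic subgroups, embeddings of braid groups, and the theorem of Dyer, Formanek and Grossman \cite{DFG} that $B_4$ modulo its centre has index two in $\Aut(F_2)$. The groups $\Aut(F_n)$ for $n\geq 3$, $\Out(F_n)$ for $n\geq 4$ and $\Out(F_3)$ then need three further arguments.

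Parts of the theorem have a shorter known route. A group generated by a sequence of elements of infinite order in which consecutive terms commute has fixed price 1 \cite{Ga} and zero rank gradient \cite{AGN}. In work on relative hyperbolicity, Anderson, Aramayona and Shackleton \cite{AAS} found connected commutation graphs for mapping class groups and, when $n\geq5$, for subgroups of index two in $\Aut(F_n)$ and $\Out(F_n)$. Behrstock, Dru\c{t}u and Mosher \cite{BDM} have related arguments for Artin groups and for $n\geq 3$. More recently, Slutsky \cite{Sl} gave a general criterion, resting on the maximality of the cost of Bernoulli actions, which covers mapping class groups.

We use generators each of which commutes with \emph{or inverts} an earlier one of infinite order. Such a list gives fixed price 1 by Gaboriau's weak normality criterion \cite[VI.24(3)]{Ga}; see \cite[Appendix A]{TD} and \cite{CGS} for general versions. Section \ref{basic} proves the case we need from the definitions, following Gaboriau's idea and its finite form in \cite{AGN}. Cost and rank gradient both come from one lemma on Cayley graphs, so neither \cite{AN} nor residual finiteness is needed.

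The lists for Artin groups and mapping class groups, in Sections \ref{artinsec} and \ref{freesec}, use familiar commutation relations, and we claim no novelty for them. The new ingredient, as far as we know, is the list of six automorphisms in Section \ref{freesec}. It replaces the four arguments of \cite{KN} for automorphism groups by five identities valid for every $n\geq 2$. It needs no braid groups, no passage to a subgroup of index two and no special treatment of small rank. Theorem \ref{main} is the union of Theorems \ref{artin} and \ref{free} below.

\section{Basic results on rank gradient and cost}\label{basic}

Call a list $s_0,\ldots,s_m$ of generators of $G$ \emph{linked} if $s_0$ has infinite order and, for each $j\geq 1$, there is an element $u_j\in\{s_0,\ldots,s_{j-1}\}$ of infinite order with
\[ s_ju_js_j^{-1}=u_j^{\pm1}. \]
We call $u_j$ the \emph{anchor} of $s_j$. The list may contain repetitions and elements of finite order. Throughout this section $G$ is a group with a fixed linked list and fixed anchors.

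\begin{lemma}\label{connected}
Let $T_0=G$, and for $1\leq j\leq m$ let $T_j\subseteq G$ satisfy $\langle u_j\rangle T_j=G$. Let $\Lambda$ be the graph on the vertex set $G$ with an edge from $t$ to $s_jt$ for each pair $(j,t)$ with $t\in T_j$. Then $\Lambda$ is connected.
\end{lemma}

\begin{proof}
Write $g\sim h$ if $g$ and $h$ lie in the same component. It suffices to show that $g\sim s_jg$ for all $g$ and $j$, and we use induction on $j$. The case $j=0$ holds by construction. For $j\geq1$, the induction hypothesis says in particular that left multiplication by $u_j$ preserves each component. Writing $g=u_j^kt$ with $t\in T_j$, we get
\[ g\ \sim\ t\ \sim\ s_jt\ \sim\ u_j^{\pm k}s_jt\ =\ s_jg. \qedhere \]
\end{proof}

\begin{proposition}\label{rank}
Let $H$ be a normal subgroup of finite index in $G$, and let $o(u)$ denote the order of $uH$ in $G/H$. Then
\[ 0\leq r(G,H)\leq \sum_{j=1}^m \frac{1}{o(u_j)}. \]
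Hence $RG(G,(H_i))=0$ for every normal chain such that $\bigcap_i H_i$ contains no positive power of an anchor.
\end{proposition}

\begin{proof}
The lower bound holds because $H$ is infinite. Put $N=[G:H]$. Choose one point in each orbit of $\langle u_j\rangle$ on $G/H$, and let $T_j$ be the union of these $N/o(u_j)$ cosets. Then $\Lambda$ is connected by Lemma \ref{connected}, and $H$ acts freely on it by right multiplication. So $H$ is a quotient of the fundamental group of the graph $\Lambda/H$. This graph has $N$ vertices and $N+\sum_j N/o(u_j)$ edges, whence $d(H)\leq 1+\sum_j N/o(u_j)$. Along a chain as in the statement, each $o(u_j)$ tends to infinity.
\end{proof}

We recall the definition of cost. Let $G$ act on a standard probability space $(X,\mu)$, preserving $\mu$. Invariant null sets may be discarded, so an essentially free action can be taken to be free. A \emph{graphing} is a countable family of pairs $(g_i,Y_i)$, with $g_i\in G$ and $Y_i\subseteq X$ Borel, such that the graph joining each $y\in Y_i$ to $g_iy$ has the $G$-orbits as its components. The cost of the action is the infimum of $\sum_i\mu(Y_i)$ over all graphings.

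\begin{proposition}\label{cost}
The group $G$ has fixed price 1.
\end{proposition}

\begin{proof}
Take a free action and $\varepsilon>0$. We start with the usual marker lemma \cite{KM}: if $u\in G$ has infinite order, then some Borel set $Y(u)$ of measure less than $\varepsilon$ meets every $\langle u\rangle$-orbit. To see this, identify $X$ with a Borel subset of $[0,1]$ and put $f(x)=\inf_{k\in\mathbb Z}u^kx$. The sets $\{x: x<f(x)+\delta\}$ meet every $\langle u\rangle$-orbit. As $\delta\to0$ they decrease to $\{x:x=f(x)\}$, which is null because its translates by the powers of $u$ are disjoint.

Put $Y_0=X$ and $Y_j=Y(u_j)$ for $1\leq j\leq m$. For each $x\in X$, the sets $T_j=\{g\in G:gx\in Y_j\}$ satisfy the hypothesis of Lemma \ref{connected}. Applying the map $g\mapsto gx$ to $\Lambda$ shows that the pairs $(s_j,Y_j)$ connect the orbit of $x$. They therefore form a graphing, and the cost is at most $1+m\varepsilon$.

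The lower bound is also standard \cite{Lev}. In any graphing $(g_i,Y_i)$, each point outside $Y=Y(s_0)$ has a neighbour closer to $Y$ in the graph metric. Let $Y_i'$ be the Borel set of those $y\in Y_i$ for which $g_iy$ is closer to $Y$ than $y$ is. The sets $Y_i'$ and $g_i(Y_i\setminus Y_i')$ cover $X\setminus Y$, so $\sum_i\mu(Y_i)\geq1-\varepsilon$. Now let $\varepsilon\to0$.
\end{proof}

\section{Artin groups}\label{artinsec}

Let $\Gamma$ be a finite graph with an integer label $l\geq2$ on each edge. The Artin group $A_\Gamma$ is generated by the vertices, with one relation $aba\cdots=bab\cdots$ for each edge $\{a,b\}$, where both words have length equal to the label of the edge. Let $\lambda:A_\Gamma\to\mathbb Z$ send every vertex to 1. Since $\mathbb Z$ is residually finite, $\ker\lambda$ contains the intersection of all finite index subgroups of $A_\Gamma$.

\begin{theorem}\label{artin}
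If $\Gamma$ is connected, then $A_\Gamma$ has fixed price 1, and $RG(A_\Gamma,(H_i))=0$ for every normal chain with $\bigcap_iH_i\leq\ker\lambda$.
\end{theorem}

\begin{proof}
For an edge $\{a,b\}$ with label $l$, put $z=(ab)^l$. Cutting the words $(ab)^l$ and $(ba)^l$ in half shows that each equals the square of the element $aba\cdots=bab\cdots$ of length $l$. Hence $az=a(ba)^l=(ab)^la=za$, and likewise $bz=zb$.

Order the vertices $a_0,\ldots,a_k$ so that each $a_i$ with $i\geq1$ is joined by an edge to an earlier vertex $b_i$. Let $z_i$ be the element just attached to that edge, and consider the list
\[ a_0,\ z_1,\ a_1,\ z_2,\ a_2,\ \ldots,\ z_k,\ a_k. \]
As $\lambda$ is positive on every term, no term has a positive power in $\ker\lambda$. In particular all terms have infinite order. The list is linked, with $b_i$ as the anchor of $z_i$ and $z_i$ as the anchor of $a_i$. Propositions \ref{rank} and \ref{cost} finish the proof.
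\end{proof}

For a graph with $b$ components, the values $b$ for the price and $b-1$ for the rank gradient follow from Theorem \ref{artin} by the formulas for free products, just as in \cite{KN}.

\section{$\Aut(F_n)$, $\Out(F_n)$ and $\MCG(S_g)$}\label{freesec}

\begin{theorem}\label{free}
The groups $\MCG(S_g)$ for $g\geq2$, $\Aut(F_n)$ for $n\geq2$ and $\Out(F_n)$ for $n\geq3$ have linked lists of generators. Hence they have fixed price 1, and zero rank gradient along every normal chain with trivial intersection.
\end{theorem}

\begin{proof}
By Propositions \ref{rank} and \ref{cost} we only have to produce the lists.

\medskip
\noindent\emph{Mapping class groups.} By Lickorish's theorem \cite{Lic}, \cite[Chapter 4]{FM}, $\MCG(S_g)$ is generated by the Dehn twists about nonseparating curves $m_1,\ldots,m_g$, $a_1,\ldots,a_g$, $c_1,\ldots,c_{g-1}$, where $m_i$ meets $a_i$, $c_i$ meets $a_i$ and $a_{i+1}$, and all other pairs are disjoint. These twists act on homology as nontrivial transvections, so they have infinite order. Twists about disjoint curves commute. List the twists starting with $m_1,m_2$. Anchor $a_1$ at $m_2$, and anchor every other term after the first at $m_1$.

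\medskip
\noindent\emph{Automorphism groups.} Let $x_1,\ldots,x_n$ be a basis of $F_n$ and put $c=x_1x_2x_1^{-1}x_2^{-1}$. The list is $\rho,\tau,\omega,\iota,\kappa,\sigma$, as defined in the following table. Basis elements that are not mentioned are fixed, and the last column gives the relation of each term with its anchor.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
\rho & x_2\mapsto x_2x_1 & \\
\tau & x_i\mapsto x_ix_1\quad(2\leq i\leq n) & \tau\rho\tau^{-1}=\rho\\
\omega & x_2\mapsto x_3\mapsto\cdots\mapsto x_n\mapsto x_2 & \omega\tau\omega^{-1}=\tau\\
\iota & x_1\mapsto x_1^{-1} & \iota\rho\iota^{-1}=\rho^{-1}\\
\kappa & x_i\mapsto cx_ic^{-1}\quad(i=1,2) & \kappa\rho\kappa^{-1}=\rho\\
\sigma & x_1\leftrightarrow x_2 & \sigma\kappa\sigma^{-1}=\kappa^{-1}
\end{array}
\]
(For $n=2$ we have $\tau=\rho$ and $\omega=1$, which does no harm.)

Nielsen's theorem \cite{Ni}, \cite[Proposition I.4.1]{LS} says that $\Aut(F_n)$ is generated by the maps $x_i\mapsto x_i^{-1}$ and $x_i\mapsto x_ix_j$ with $i\neq j$. These are conjugates of $\iota$ and $\rho$ by permutations of the basis, and $\sigma$ and $\omega$ generate all such permutations. So the list generates $\Aut(F_n)$.

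The first three relations are immediate on the basis. For the last two, note that $\rho,\kappa,\sigma$ all lie in the subgroup $\Aut(\langle x_1,x_2\rangle)$, in which $\kappa$ is conjugation by $c$. The relations therefore follow from
\[ \rho(c)=x_1(x_2x_1)x_1^{-1}(x_2x_1)^{-1}=c,\qquad \sigma(c)=x_2x_1x_2^{-1}x_1^{-1}=c^{-1}. \]

It remains to check that the anchors $\rho,\tau,\kappa$ have infinite order in $\Aut(F_n)$, and also in $\Out(F_n)$ when $n\geq3$. The first two act on the abelianisation of $F_n$ as nontrivial unipotent matrices. For $k\neq0$ the element $\kappa^k(x_1)=c^kx_1c^{-k}$ lies in $\langle x_1,x_2\rangle$ and differs from $x_1$, so $\kappa^k\neq1$. If $n\geq3$ then $\kappa^k$ is not inner either. Indeed, an inner automorphism fixing $x_3$ is conjugation by a power of $x_3$, which either fixes $x_1$ or moves it out of $\langle x_1,x_2\rangle$.

Thus the list is linked in $\Aut(F_n)$, and its image is linked in $\Out(F_n)$ for $n\geq3$.
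\end{proof}

The choice of $\kappa$ is suggested by Nielsen's classical observation that every automorphism of $F_2$ sends $c$ to a conjugate of $c^{\pm1}$. In $\Out(F_2)$ the element $\kappa$ becomes trivial, and this is the only point where the argument fails for that group, which is virtually free. For the other groups $G=\Aut(F_n)$ or $\Out(F_n)$, Proposition \ref{rank} gives a bound whose constants do not depend on $n$: every normal subgroup $H$ of finite index satisfies
\[ r(G,H)\leq \frac{3}{o(\rho)}+\frac{1}{o(\tau)}+\frac{1}{o(\kappa)}. \]

\end{document}
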